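\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oo}{\bar{\omega}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bp}{\noindent{\sl Proof.} }
\newcommand{\ep}{\hfill$\Box$\medskip}

\title{Approximate space-time transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Alexandrov's theorem on light cone preservers is stable in every dimension $d\ge3$. A measurable map that almost preserves light cones, on average and in one direction only, is either close to a degenerate map or close to a conformal transformation, in the latter case with an error linear in the defect. A map that preserves causality up to $\varepsilon$ on an $\varepsilon$-dense set is a conformal image of a map $O(\varepsilon)$-close to the identity. For $N$ random events the error drops to $N^{-1+o(1)}$, and this exponent is optimal. Consequently, almost surely, every order embedding of a Poisson process into Minkowski space is a Poincar\'e similarity. The main tool is the smoothing effect of averages over light cones.
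\end{abstract}

\section{Introduction and statement of the main results}

\subsection{The problem}

We fix $d\ge3$ and denote by $M$ the space $\R^d$ with the quadratic form
$$q(x)=x_d^2-|x'|^2,\qquad x=(x',x_d),$$
whose polar form is $b_q$. Two events $x,y$ are \textbf{coherent} if $q(x-y)=0$. A \textbf{Poincar\'e similarity} is a composite of a Lorentz transformation, a dilation and a translation. By the theorem of Alexandrov and Zeeman \cite{Al,Zee}, a bijection of $M$ that preserves coherency, or the causal order, in both directions is a Poincar\'e similarity.

Much of the later work asks how little has to be assumed. De Seguins Pazzis and \v Semrl \cite{SPS} dropped bijectivity and one of the two implications. They showed that for $d=4$ a continuous map that sends coherent pairs to coherent pairs is a Poincar\'e similarity or has its range in a light cone. Mori and \v Semrl \cite{MS} then removed continuity, at the price of further degenerate maps.

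Two idealizations remain in these results: the relation is preserved exactly, and it is known on a continuum of events. An observer has neither. In this paper we remove both and determine the order of magnitude of the resulting error.

The Euclidean model for such a result is Reshetnyak's stability theorem for conformal maps \cite{Res}. In Minkowski space, Gurov \cite{Gur} studied maps that nearly preserve the metric itself, and Madsen \cite[Lemma 3.3]{Mad} treated linear maps of bounded condition number that nearly preserve the light cone. We know of no earlier stability theorem for nonlinear maps in which only the cones are given. The difficulty is that such maps have no modulus of continuity, and that they can be pushed arbitrarily close to degenerate maps by the noncompact conformal group.

\subsection{Maps that almost preserve light cones}

We measure errors in the conformal compactification. Equip $V=\R^{d+2}$ with the symmetric bilinear form of signature $(2,d)$ given by
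$\langle u,u\rangle=q(u_1,\dots,u_d)+u_{d+1}^2-u_{d+2}^2$, and let $\oM$ be the set of its isotropic lines. For $x\in M$ put
$$\hat x=\Bigl(x,\frac{1-q(x)}2,\frac{1+q(x)}2\Bigr),\qquad\text{so that}\qquad \langle\hat x,\hat y\rangle=-\frac12\,q(x-y).$$
Through $x\mapsto\R\hat x$, the space $M$ is an open subset of full measure in $\oM$. The group $G=O(V)$ acts on $\oM$ by the \textbf{conformal transformations}. A \textbf{light cone} of $\oM$ is the set of points orthogonal to a given point. A \textbf{photon} is a totally isotropic plane of $V$; its points form a closed light ray.

Let $p,p'\in\oM$ be spanned by Euclidean unit vectors $u,u'$. We put $[p,p']=|\langle u,u'\rangle|$, and we let $\rho(p,p')$ be the sine of the Euclidean angle between them. The group $O(2)\times O(d)$ is transitive on points and on photons, so both carry a uniform distribution. For measurable maps $\phi,\psi:\oM\to\oM$, let $\dist(\phi,\psi)$ be the $L^2$ norm of $\rho(\phi,\psi)$.

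\begin{definition}
Choose a uniformly random photon and two independent uniform points $x,y$ on it. The \textbf{defect} of a measurable map $\phi:\oM\to\oM$ is
$$\Delta(\phi)=\bigl(\E\,[\phi(x),\phi(y)]^2\bigr)^{1/2}.$$
The map is \textbf{degenerate} if its defect is zero and its range lies in a light cone.
\end{definition}

\begin{theorem}\label{main}
For every $\eta>0$ there is a constant $C=C(d,\eta)$ such that every measurable map $\phi:\oM\to\oM$ satisfies one of the following.
\begin{enumerate}
\item There is a conformal transformation $T$ with $\dist(\phi,T)\le C\,\Delta(\phi)$.
\item There is a degenerate map $\psi$ with $\dist(\phi,\psi)\le\eta$.
\end{enumerate}
If $\Delta(\phi)=0$, then $\phi$ agrees almost everywhere with a conformal transformation or with a degenerate map.
\end{theorem}

The first estimate is optimal, since $\Delta(\phi)\le3\dist(\phi,T)$ for every $T$. The theorem applies to every measurable map $M\to M$, and is the quantitative counterpart of the dichotomy of \cite{SPS}. It does not contain the theorem of \cite{MS}, where measurability is not assumed.

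\subsection{Causality on discrete sets}

A discrete set need not contain any coherent pair, but it does inherit causal relations. Put $s(z)=|z_d|-|z'|$. This has the sign of $q(z)$, and $|s(z)|$ is the time by which $z$ misses the light cone.

\begin{definition}
Let $X\subset M$. A map $\phi:X\to M$ \textbf{respects causality up to} $\varepsilon$ if
$$q(x-y)\ge0\iff q(\phi(x)-\phi(y))\ge0$$
for all $x,y\in X$ with $|s(x-y)|>\varepsilon$. If $\varepsilon=0$ we say that it \textbf{respects causality}.
\end{definition}

Every embedding for the causal order respects causality. Let $\Omega=(-\frac12,\frac12)^d$. We call $X$ \textbf{$\varepsilon$-dense} in a set if each point of that set is within Euclidean distance $\varepsilon$ of $X$.

\begin{theorem}\label{nets}
There are $\varepsilon_0,C>0$, depending only on $d$, with the following property. Let $0<\varepsilon\le\varepsilon_0$, let $X\subset\Omega$ be $\varepsilon$-dense in $\Omega$, and let $\phi:X\to M$ respect causality up to $\varepsilon$. Then there is a conformal transformation $T$ such that
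$$|T\phi(x)-x|\le C\varepsilon\qquad\text{for all }x\in X.$$
\end{theorem}

No regularity is assumed, and $X=\Omega$ is allowed. The order of the error is optimal, because any map that moves points by at most $\varepsilon/3$ satisfies the hypothesis.

For $N$ random events, Theorem \ref{nets} gives an error of about $N^{-1/d}$, the spacing of the points. In fact the causal relations locate the events far more accurately.

\begin{theorem}\label{random}
Let $\gamma>0$ and let $X$ consist of $N$ independent uniform points of $\Omega$. With probability tending to $1$ as $N\to\infty$, both of the following hold.
\begin{enumerate}
\item For every $\phi:X\to M$ that respects causality there is a conformal transformation $T$ such that
$$\max_{x\in X}|T\phi(x)-x|\le N^{-1+\gamma},\qquad
\Bigl(\frac1N\sum_{x\in X}|T\phi(x)-x|^2\Bigr)^{1/2}\le\frac{(\log N)^2}{N}.$$
\item There is a map $\phi:X\to M$ that respects causality and for which no $T$ makes the maximum smaller than $N^{-1-\gamma}$.
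\end{enumerate}
\end{theorem}

\begin{corollary}\label{global}
{\rm(a)} If $X$ is $\varepsilon$-dense in $M$ and $\phi:X\to M$ respects causality up to $\varepsilon$, then there is a Poincar\'e similarity $T$ with $|T\phi(x)-x|\le C(d)\,\varepsilon$ on $X$.

{\rm(b)} Let $X$ be a homogeneous Poisson process in $M$. Almost surely, every map $X\to M$ that respects causality is the restriction of a Poincar\'e similarity.
\end{corollary}

The Hauptvermutung of causal set theory \cite{BLMS} predicts that the order of a random set of events, together with volume information, determines the space-time approximately. Braun \cite{Bra} proved a reconstruction theorem from the laws of all finite samples. Madsen \cite{Mad} proved approximate uniqueness in curved space-times when both embeddings respect the order, the volumes and the lengths of longest chains. Theorem \ref{random} concerns flat space only. There it needs no assumption on the second embedding besides the order, and it gives the optimal exponent, far below the discreteness scale. Recovery below the spacing is known in a Euclidean setting, for dense random geometric graphs \cite{DDHM}.

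\subsection{Structure of the article}

Section \ref{basic} collects properties of averages over light cones, which are of the type of the velocity averaging lemmas of \cite{GLPS}. Section \ref{exact} classifies the possible limits of maps whose defect tends to zero. Section \ref{stab} proves Theorem \ref{main} by compactness and linearization, a scheme familiar from \cite{Res,FJM}; the constants are therefore not explicit. Section \ref{causal} proves Theorem \ref{nets}, and Section \ref{rand} proves Theorem \ref{random} and Corollary \ref{global}.

The letters $c,C$ denote positive constants that may change from line to line.

\section{Basic lemmas}\label{basic}

\subsection{Cones and conformal maps}

Orthogonality refers to $\langle\cdot,\cdot\rangle$ unless it is called Euclidean. Null lines have the directions $\oo=(\omega,1)$ with $\omega\in S^{d-2}$, and $x\mapsto\hat x$ is affine on each of them. We use four standard facts.

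\begin{itemize}
\item[(F1)] Every totally isotropic subspace of $V$ lies in a photon. If $e\ne0$ is isotropic, then $e^\perp/\R e$ has signature $(1,d-1)$. Hence a subspace of $e^\perp$ that contains two distinct photons through $e$ has radical $\R e$.
\item[(F2)] If a null line through $x$ meets an open set $U$, then the vectors $\hat y$, for $y\in U$ coherent with $x$, span $\hat x^\perp$. This remains true if a negligible part of the cone is omitted. Every point of $\overline\Omega$ lies on a null line that meets $\Omega$: take a null direction whose coordinates are nonzero and have inward signs.
\item[(F3)] Every nonempty open subset of $\oM$ contains a projective frame of $d+3$ points. A projective transformation is determined by a frame and its image, and depends smoothly on them. The group $G/\{\pm1\}$ is closed in $PGL(V)$.
\item[(F4)] (Liouville's theorem, see \cite{Haa}.) A conformal local diffeomorphism of class $C^4$ from a ball of $M$ to $M$ is induced by an element of $G$. A vector field on a convex open set whose symmetrized derivative is pointwise a multiple of $b_q$ is induced by an element of $\mathfrak{so}(V)$. By mollification this also holds for distributions.
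\end{itemize}

A \textbf{unit map} is a measurable map $f$ whose values are isotropic Euclidean unit vectors of $V$. Every measurable map into $\oM$ lifts to a unit map. We write $\check x=\hat x/|\hat x|$, and $T\cdot f=Tf/|Tf|$ for $T\in G$.

\subsection{Averages over light cones}

Let $\sigma$ be the image of the measure $|r|^{d-2}\,dx\,d\omega\,dr$ under $(x,\omega,r)\mapsto(x,x+r\oo)$. ``Almost every coherent pair'' refers to $\sigma$; by Fubini's theorem it means almost every pair on almost every null line. If $E$ is measurable, then for almost every $x\in E$ almost every null line through $x$ meets $E$ in positive length.

The law used to define $\Delta$ has a smooth positive density with respect to $dx\,d\omega\,dr$. So it has the same negligible sets as $\sigma$, and it dominates a multiple of $\sigma$ on bounded sets. For a unit map on a bounded convex open set $U$ we put
$$\Delta_U(f)^2=\int_{U\times U}\langle f(x),f(y)\rangle^2\,d\sigma .$$

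Functions on $U$ are extended by zero. With $R\ge1+\operatorname{diam}U$, define
$$Kg(x)=\int_{S^{d-2}}\int_{-R}^Rg(x+r\oo)\,|r|^{d-2}\,dr\,d\omega .$$
On $U$ this is the operator associated with $\sigma$. For an interval $I$, put $k_I(z)=|I|^{-1}\mathbf 1_I(s(z))$, and let $K_I$ be the operator on $U$ with kernel $k_I(x-y)$.

\begin{lemma}\label{smooth}
{\rm(a)} The operator $K$ maps $H^\alpha(\R^d)$ into $H^{\alpha+1/3}(\R^d)$. It is compact on $L^2(U)$, and for every $t>0$ we have $\int g\,Kg\le t\|g\|_2^2+C_t\|g\|_1^2$.

{\rm(b)} If $I\subset[-t,t]$ and $t\le1$, then $K_I1\le C$ and $\|K_I-K\|\le Ct^{1/3}$ on $L^2(U)$. Products of $2d$ such operators $K_I$ are uniformly bounded from $L^2(U)$ to the bounded functions.

{\rm(c)} If $U=\Omega$ and $g$ is continuous on $\overline\Omega$, then $Kg$ is continuous on $\overline\Omega$, and $K_Ig\to Kg$ uniformly on $\overline\Omega$ as $t\to0$.
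\end{lemma}

\bp The operator $K$ is convolution with $\kappa^++\kappa^-$, where $\kappa^\pm$ are the parts $\pm r>0$ of the defining measure. In the Fourier transform of $\kappa^\pm$ at $\zeta$, the integral over $r$ is $O(\min(1,|\zeta\cdot\oo|^{-1}))$. The set of $\omega$ with $|\zeta\cdot\oo|\le u|\zeta|$ has measure $O(\sqrt u)$. Taking $u=|\zeta|^{-2/3}$ shows that the transform is $O((1+|\zeta|)^{-1/3})$. This gives (a), the inequality being obtained by separating high and low frequencies.

Let $\mathbf t=(0,\dots,0,1)$. In the coordinates $z=\pm(r\oo+s\mathbf t)$, with $r>0$, we have $dz=r^{d-2}dr\,d\omega\,ds$. Let $\kappa_I$ be the average over $s\in I$ of the sum of $\kappa^+$ translated by $s\mathbf t$ and $\kappa^-$ translated by $-s\mathbf t$. On $U-U$, the measure $k_I\,dz$ is obtained from $\kappa_I$ by removing the part $r\le-s$, whose mass is $O(t^{d-1})$. The transform of $\kappa_I$ is $O((1+|\zeta|)^{-1/3})$, and it differs from that of $\kappa^++\kappa^-$ by
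$$O\bigl(|\zeta|^{-1/3}\min(1,t|\zeta|)\bigr)=O(t^{1/3}).$$
A convolution of $2d$ measures $\kappa_I$ therefore has a density bounded in $L^2$, and (b) follows.

Finally, $\kappa^\pm$ gives no mass to any hyperplane. By dominated convergence the functions $(g\mathbf 1_\Omega)*\kappa^\pm$ are continuous on $\R^d$, which gives (c).
\ep

\begin{lemma}\label{erg}
Let $h$ be a measurable map from $E\subset M$ to a standard Borel space.

{\rm(a)} If $E$ is convex and open, and $h(x)=h(y)$ for almost every coherent pair, then $h$ is almost everywhere constant.

{\rm(b)} For almost every coherent pair with $h(x)=h(y)$, the fibre of $h$ through $x$ has positive measure.
\end{lemma}

\bp (a) The indicator function of the preimage of a Borel set has zero distributional derivative in almost every null direction, and these directions span $M$.

(b) We may assume that $E$ is bounded and, after discarding countably many fibres, that all fibres are negligible. Given $u>0$, split $E$ into finitely many unions of fibres $E_i$ of measure at most $u$. By Lemma \ref{smooth}(a), the pairs with $h(x)=h(y)$ have measure at most $\sum_i\sigma(E_i\times E_i)\le(t+C_tu)|E|$. Let $u\to0$ and then $t\to0$.
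\ep

The next lemma says that averages along null lines cannot jump as the direction varies.

\begin{lemma}\label{gap}
Let $g$ be a bounded measurable function on $M$, let $w\in C_c^\infty(\R)$, and put $m(x,\omega)=\int g(x+r\oo)w(r)\,dr$. Almost every $x$ has the following property: if $c>0$ and $m(x,\cdot)$ takes its values almost everywhere in $\{0\}\cup[c,\infty)$, then $m(x,\cdot)=0$ almost everywhere or $m(x,\cdot)\ge c$ almost everywhere.
\end{lemma}

\bp We may assume that $g$ has compact support. Let $R_\theta$ be the rotation through $\theta>0$ in a coordinate plane of $\R^{d-1}$. Denote the Fourier transform by $\mathcal F$ and put $F_\zeta(\omega)=\mathcal Fw(-\zeta\cdot\oo)$. By Plancherel's theorem,
$$\iint|m(x,R_\theta\omega)-m(x,\omega)|^2\,d\omega\,dx=C\int|\mathcal Fg(\zeta)|^2J_\theta(\zeta)\,d\zeta,$$
where $J_\theta(\zeta)=\int|F_\zeta(R_\theta\omega)-F_\zeta(\omega)|^2d\omega$.

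Along an orbit of the rotation, $\zeta\cdot\oo$ is a constant plus a sinusoid. So the total variation of $F_\zeta$ on an orbit is at most twice that of $\mathcal Fw$. Hence $J_\theta(\zeta)\le C\theta$ uniformly in $\zeta$, while $J_\theta(\zeta)=O(\theta^2)$ for each fixed $\zeta$. By dominated convergence the double integral is $o(\theta)$. There is thus a sequence $\theta_j\to0$ along which, for almost every $x$, the integral over $\omega$ is $o(\theta_j)$.

For such an $x$, suppose that $m(x,\cdot)$ has the stated gap, and let $Y=\{\omega:m(x,\omega)\ge c\}$. Then $|Y\triangle R_{\theta_j}Y|=o(\theta_j)$. Since $\theta\mapsto|Y\triangle R_\theta Y|$ is continuous and subadditive, it vanishes identically. The coordinate rotations generate $SO(d-1)$, so $Y$ or its complement is negligible.
\ep

\section{Coherent fields}\label{exact}

Maps of small defect may oscillate rapidly, so their limits have subspaces as values.

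\begin{definition}
A \textbf{coherent field} on a convex open set $U\subset M$ is a measurable family of nonzero subspaces $W(x)\subset V$ such that $W(x)\perp W(y)$ for almost every coherent pair in $U$. It is \textbf{standard} if $W(x)=\R T\hat x$ almost everywhere for some $T\in G$. It is \textbf{degenerate} if $W(x)\perp e$ almost everywhere for some isotropic $e\neq0$.
\end{definition}

\begin{theorem}\label{fields}
Every coherent field on $M$ is standard or degenerate.
\end{theorem}

The proof occupies this section.

\subsection{General considerations}

\begin{lemma}\label{spread}
Let $W$ be a coherent field on $U$ and let $T\in G$. If $T\hat x\in W(x)$ almost everywhere on a nonempty open subset, then $W(x)=\R T\hat x$ almost everywhere on $U$.
\end{lemma}

\bp Let $U'$ be the largest such open subset. The points of $U$ that lie on a null line meeting $U'$ form an open set. At almost all of them, $W(x)$ is orthogonal to $T(\hat x^\perp)$ by (F2), so $W(x)=\R T\hat x$. Hence this open set equals $U'$. Two nearby points have a common coherent point close to both, so $U'$ is closed in $U$, and $U'=U$.
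\ep

From now on $W$ is a coherent field on $M$. For a null line $\ell$, let $L(\ell)$ be the smallest subspace that contains $W(x)$ for almost all $x\in\ell$. For almost every $\ell$ it is totally isotropic. For almost every $x$, we have $W(x)\subset L(\ell)$ for almost every $\ell$ through $x$. We call a one-dimensional subspace an \textbf{atom} if $W$ takes this value on a set of positive measure. There are countably many atoms.

For a photon $\Lambda$ put $D_\Lambda=\{x:W(x)\subset\Lambda\}$. Choose a countable union $D=\bigcup_iD_{\Lambda_i}$ of maximal measure in $\oM$, and put $E=M\setminus D$. Then $E\cap D_\Lambda$ is negligible for every $\Lambda$, so Lemma \ref{erg}(b) gives:
\begin{itemize}
\item[$(*)$] If $h$ is a measurable photon-valued map on a subset of $E$ and $W(x)\subset h(x)$ there, then $h(x)\ne h(y)$ for almost every coherent pair in that subset.
\end{itemize}

\begin{lemma}\label{either}
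One of the sets $D$, $E$ is negligible.
\end{lemma}

\bp By Lemma \ref{erg}(a), it suffices to show for each $i$ that the null lines meeting both $E$ and $D_{\Lambda_i}$ in positive length form a negligible set. Consider a typical such line $\ell$. Since it meets $E$, we have $L(\ell)\not\subset\Lambda_i$. So $W$ is almost everywhere equal on $\ell\cap D_{\Lambda_i}$ to the one-dimensional space $\R e=L(\ell)\cap\Lambda_i$, which is an atom by Lemma \ref{erg}(b). For almost every $y\in\ell\cap E$ we then have $W(y)+\R e=L(\ell)$. If these lines formed a set of positive measure, one of the countably many maps $h=W+\R e$ would contradict $(*)$.
\ep

\subsection{When no photon carries positive measure}

\begin{lemma}\label{regular}
If $D$ is negligible, then $W$ is standard.
\end{lemma}

\bp On the set where $\dim W=2$ we have $W(x)=L(\ell)=W(y)$ for almost every coherent pair, so this set is negligible by $(*)$. Write $W=\R p$ with a unit map $p$. There are no atoms, so $W(x)\ne W(y)$ for almost every coherent pair. Thus for almost every $\ell$, the values of $p$ on any subset of $\ell$ of positive length span the photon $L(\ell)$.

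Fix a ball $U$. Call $P$ a \emph{weighted projection} if $P=a\,pp^t$, where $a\ge0$ is bounded, compactly supported in $U$ and not almost everywhere zero. We claim that if there is a weighted projection in $H^\alpha$, with $\alpha\ge0$, then there is one in $H^{\alpha+1/3}$.

Put $P'=KP\in H^{\alpha+1/3}\cap L^\infty$. For almost every $x\in U$, the range $S(x)$ of $P'(x)$ is the essential span of the photons $L(\ell)$, where $\ell$ passes through $x$ and meets $\{a>0\}$ in positive length. All these photons contain $p(x)$. If $S(x)$ had dimension at most $2$ almost everywhere, then $S(x)=L(\ell)=S(y)$ for almost every coherent pair in $\{a>0\}$, contradicting $(*)$. So the essential maximum $k$ of $\dim S(x)$ on $U$ is at least $3$. Where $\dim S(x)=k$, the radical of $S(x)$ is $\R p(x)$ by (F1).

Let $Y(x)$ be a matrix formed by $k$ columns of $P'(x)$, let $\Gamma(x)$ be their Gram matrix for $\langle\cdot,\cdot\rangle$, and put
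$$P''=Y\operatorname{adj}(\Gamma)\,Y^t .$$
If the columns are independent, then $\Gamma$ has rank $k-1$. Its adjugate is a nonzero multiple of $\xi\xi^t$, where $\xi$ spans $\ker\Gamma$, and $Y\xi$ spans $\R p$. So $P''$ is a nonzero multiple of $pp^t$. If the columns are dependent, say $Y\xi=0$ with $\xi\ne0$, then $\operatorname{adj}\Gamma$ is a multiple of $\xi\xi^t$ and $P''=0$.

For a suitable choice of the columns and of a nonnegative $\chi\in C_c^\infty(U)$, the matrix $\chi\,(P'')^2$ is therefore a weighted projection. Its entries are $\chi$ times polynomials in those of $P'$. As $H^{\alpha+1/3}\cap L^\infty$ is an algebra, the claim follows.

Starting from $\alpha=0$, we obtain a weighted projection of class $C^4$. So on some ball, after composition with an element of $G$, the field $W$ is given by a $C^4$ map $\phi$ into $M$. By continuity $\phi$ preserves coherency, so $\phi^*q$ vanishes on null vectors, and $\phi^*q=\lambda(x)\,q$.

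Suppose that $\lambda$ vanishes identically. Then the range of $D\phi$ is totally isotropic, and has dimension at most $1$. Since there are no atoms, it has dimension $1$ on some open set. For $x$ in that set, let $h(x)$ be the photon through $\phi(x)$ tangent to the range of $D\phi(x)$. Then $L(\ell)=h(x)$ for almost every $\ell$ through $x$, which contradicts $(*)$. Hence $\lambda\ne0$ somewhere, and we conclude by (F4) and Lemma \ref{spread}.
\ep

\subsection{When countably many photons suffice}

As in \cite{SPS}, we study the map induced on the sphere of null directions at a point. Lemma \ref{gap} takes the place of continuity.

\begin{lemma}\label{degen}
If $E$ is negligible, then $W$ is degenerate.
\end{lemma}

\bp Assume that $W$ is not degenerate. We show that for almost every $x$ there is a photon $h(x)$ such that $L(\ell)=h(x)$ for almost every $\ell$ through $x$. Lemma \ref{erg}(a) then shows that $h$ is constant, so that $W$ is orthogonal to every vector of $h$, a contradiction.

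Suppose first that $x\in D_{\Lambda_i}$ and that $W(x)$ is not an atom. Then $h(x)=\Lambda_i$ works. This is clear if $\dim W(x)=2$. Otherwise, by Lemma \ref{erg}(b), almost every line through a typical such $x$ contains a set of positive length of points $y\in D_{\Lambda_i}$ with $W(y)\ne W(x)$.

Now fix an atom $\R e$ and consider the points with $W(x)=\R e$. By our assumption, the set $F=\{y:W(y)\not\perp e\}$ has positive measure. If $b_q(y-x,\oo)\ne0$, the line $x+\R\oo$ contains exactly one point $z$ coherent with $y$, namely
$$z=x+r(y)\oo,\qquad r(y)=\frac{q(y-x)}{2b_q(y-x,\oo)}.$$
For fixed $\omega$, the map $(z,\omega',r',r)\mapsto(z-r\oo,\,z+r'\oo')$ is smooth between manifolds of dimension $2d$, so it preserves negligible sets. It follows that $W(z)\perp W(y)$ for almost all $(x,\omega,y)$. Hence, for typical $x$ and $\omega$, the set
$$Y_\omega=\{r:W(x+r\oo)\ne\R e\}$$
contains $r(y)$ for almost every $y\in F$.

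Given $\omega_0$, choose a density point $y_0$ of $F$ with $b_q(y_0-x,\oo_0)\ne0$. The differential of $r$ is a nonzero multiple of $b_q(y-z,\cdot)$. So $r$ is a submersion near $y_0$, uniformly for $\omega$ near $\omega_0$. By compactness of the sphere there are $c>0$ and an integer $R$, depending on $x$, such that
\begin{equation}\label{lower}
|Y_\omega\cap[-R,R]|\ge c\qquad\text{for almost every }\omega.
\end{equation}

In particular $L(\ell)$ is a photon through $e$ for almost every $\ell$ through $x$. It is spanned by $e$ and some $W(z)\subset\Lambda_i\cap e^\perp$, so it equals the totally isotropic space $\Lambda_i'=\R e+(\Lambda_i\cap e^\perp)$. Let $g_i$ be the indicator function of $\{z:W(z)\subset\Lambda_i',\ W(z)\ne\R e\}$. Let $w_R\ge0$ be a smooth cutoff equal to $1$ on $[-R,R]$. By (\ref{lower}), the average $m(x,\omega)$ of Lemma \ref{gap}, formed with $g_i$ and $w_R$, is at least $c$ when $L(x+\R\oo)=\Lambda_i'$. It is zero otherwise.

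Only countably many pairs $(g_i,w_R)$ occur. So Lemma \ref{gap} shows that, for almost every $x$, each set $\{\omega:L(x+\R\oo)=\Lambda_i'\}$ is negligible or of full measure. One of them has full measure, and this defines $h(x)$.
\ep

Lemmas \ref{either}, \ref{regular} and \ref{degen} prove Theorem \ref{fields}.

\section{From small defect to conformal maps}\label{stab}

\subsection{Limits}

\begin{lemma}\label{limit}
Let $U$ be $\Omega$ or $M$. Let $f_n$ be unit maps, defined on convex open sets that increase to $U$, and assume that $\Delta_{U'}(f_n)\to0$ for every bounded convex open $U'\subset U$. Then there is a coherent field $W$ on $U$ such that, along a subsequence, the Euclidean distance from $f_n(x)$ to $W(x)$ tends to $0$ in $L^2$ on bounded sets.
\end{lemma}

\bp Along a subsequence, $P_n=f_nf_n^t$ converges weak-$*$ to a positive semidefinite matrix field $P$ of trace $1$. If $J$ is the matrix of $\langle\cdot,\cdot\rangle$, then
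$$\langle f_n(x),f_n(y)\rangle^2=\tr\bigl(P_n(x)JP_n(y)J\bigr).$$
Since $K$ is compact, the integral of this expression against $\sigma$ passes to the limit. So $\tr(P(x)JP(y)J)=0$ for almost every coherent pair, and the ranges $W(x)$ of $P(x)$ form a coherent field. If $\Pi(x)$ is the Euclidean projection with kernel $W(x)$, then $\int|\Pi f_n|^2=\int\tr(\Pi P_n)\to0$ on bounded sets.
\ep

\subsection{The linearized problem}

For $v\in L^2(\Omega,V)$, let $v^0(x)$ be the component of $v(x)$ that is Euclidean-orthogonal to $\check x$. For $A\in\mathfrak{so}(V)$ put $Z_A(x)=(A\check x)^0$, and let $\mathcal Z$ be the space of these fields. By (F3), $Z_A$ vanishes on a nonempty open set only if $A=0$. Define
$$Q(v)=\int_{\Omega\times\Omega}\bigl(\langle v(x),\check y\rangle+\langle\check x,v(y)\rangle\bigr)^2d\sigma,$$
and let $m_x(u)$ be the value at $x$ of $K$ applied to the function $y\mapsto\langle u,\check y\rangle^2$ on $\Omega$.

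\begin{lemma}\label{korn}
There is $c>0$ such that $m_x(v(x))\ge c|v^0(x)|^2$ and $Q(v)\ge c\,\dist_{L^2}(v^0,\mathcal Z)^2$ for all $x$ and $v$.
\end{lemma}

\bp By (F2), the kernel of $m_x$ is $\R\hat x$ for all $x\in\overline\Omega$. The first inequality follows from Lemma \ref{smooth}(c) and compactness.

We have $Q(v)=Q(v^0)$, so assume $v=v^0$. Expanding the square writes $Q$ as the coercive form $2\int m_x(v(x))\,dx$ plus a compact form. It is therefore enough to show that $Q(v)=0$ implies $v\in\mathcal Z$.

Put $w=|\hat x|v$. On a null line $x(t)=x_0+t\oo$ we have $\hat x(t)=\hat x_0+t\xi$, where $\xi=D\hat x(\oo)$. Let $\alpha(t)=\langle w(x(t)),\hat x_0\rangle$ and $\beta(t)=\langle w(x(t)),\xi\rangle$. On almost every line,
$$\alpha(t)+t'\beta(t)+\alpha(t')+t\beta(t')=0\qquad\text{for almost all }t,t'.$$
So $\alpha$ and $\beta$ are affine. Comparing coefficients shows that $\beta$ is constant and $\alpha(t)=-\beta t$.

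The last relation says that $w(x)\perp\hat x$. Hence $w(x)\equiv D\hat x(u(x))$ modulo $\hat x$ for a vector field $u$. Then $\beta=b_q(u,\oo)$ is constant along almost every line of direction $\oo$. Thus $b_q(\partial_{\oo}u,\oo)=0$ in the sense of distributions for all $\omega$, and the symmetrized derivative of $u$ is a multiple of $b_q$. By (F4), $v\in\mathcal Z$.
\ep

\begin{lemma}\label{normal}
Let $f_n,\iota_n$ be unit maps on $\Omega$ such that $\iota_n\to\check x$ uniformly and $\|\rho(f_n,\iota_n)\|_2\to0$. Then there are $T_n\to1$ in $G$ with the following property. Choose the signs so that
$$\pm T_n\cdot f_n=\sqrt{1-|v_n|^2}\;\iota_n+v_n,$$
with $v_n$ Euclidean-orthogonal to $\iota_n$. Then $Q(v_n)\ge c\|v_n\|_2^2$ for large $n$, where $c$ depends only on $d$.
\end{lemma}

\bp Let $T_n$ minimize $\|\rho(Tf_n,\iota_n)\|_2$ over a compact neighbourhood of $1$ that does not contain $-1$. Then $\|v_n\|_2\to0$ and $T_n\to1$.

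Let $Z_A$ be the $L^2$ projection of $v_n$ onto $\mathcal Z$, so that $|A|\le C\|v_n\|_2$. Replacing $T_n$ by $e^{-A}T_n$ replaces $v_n$ by
$$v_n-Z_A+O(|A||v_n|+|A|^2)+o(1)|A|.$$
By minimality, $\|v_n\|_2\le\dist_{L^2}(v_n,\mathcal Z)+o(1)\|v_n\|_2$. Since $|v_n-v_n^0|=o(1)|v_n|$, Lemma \ref{korn} applies.
\ep

\begin{proposition}\label{local}
If $f_n$ are unit maps on $\Omega$ with $\|\rho(f_n,\check x)\|_2\to0$, then there are $T_n\to1$ such that $\|\rho(T_nf_n,\check x)\|_2\le C\Delta_\Omega(f_n)$ for large $n$, where $C$ depends only on $d$. Consequently there is $\eta_0>0$ such that every $f$ with $\|\rho(f,\check x)\|_2\le\eta_0$ satisfies this inequality for some $T\in G$.
\end{proposition}

\bp Apply Lemma \ref{normal} with $\iota_n=\check x$, and write $f=\pm T_n\cdot f_n$ and $v=v_n$. For coherent $x,y$,
$$\langle f(x),f(y)\rangle=\langle v(x),\check y\rangle+\langle\check x,v(y)\rangle+O(|v(x)||v(y)|).$$
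By Lemma \ref{smooth}(a) with $g=|v|^2\le1$,
$$c\|v\|_2^2\le Q(v)\le C\Delta_\Omega(f_n)^2+C\bigl(t+C_t\|v\|_2^2\bigr)\|v\|_2^2 .$$
For small $t$ and large $n$ the last term is absorbed on the left. The second assertion follows by applying the first to a sequence of counterexamples.
\ep

\subsection{Proof of Theorem \ref{main}}

The last assertion is Theorem \ref{fields} applied to $W=\phi$. Suppose that the first fails for some $\eta$. Then there are maps $\phi_n$ at distance more than $\eta$ from all degenerate maps, and more than $n\Delta(\phi_n)$ from all conformal transformations. In particular $\Delta(\phi_n)\to0$. Lemma \ref{limit} gives a subsequence and a coherent field $W$ on $M$.

If $W$ is degenerate, choose measurably a line $\psi_n(x)\subset W(x)$ nearest to $\phi_n(x)$. Up to a negligible set, $\psi_n$ is a degenerate map, and $\dist(\phi_n,\psi_n)\to0$. This is a contradiction.

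So $W$ is standard. Composition with a fixed element of $G$ changes distances and defects by bounded factors, so we may assume that $\dist(\phi_n,\mathrm{id})\to0$. Cover $\oM$ by finitely many sets $S_j(\Omega)$ with $S_j\in G$. Proposition \ref{local}, applied to $S_j^{-1}\phi_nS_j$, gives $T_{j,n}\to1$ such that $\phi_n$ is within $C\Delta(\phi_n)$ of $T_{j,n}$ in $L^2(S_j(\Omega))$.

If two of these sets overlap, then $|T_{j,n}-T_{k,n}|\le C\Delta(\phi_n)$, because no nonzero element of $\mathfrak{so}(V)$ induces the zero field on the overlap. Since $\oM$ is connected, $\dist(\phi_n,T_{1,n})\le C\Delta(\phi_n)$. For large $n$ this is a contradiction.
\ep

\section{From causality to light cones}\label{causal}

\subsection{Degenerate limits can be avoided}

We call a unit map $f$ on a convex open set \textbf{$\varepsilon$-causal} if its range is finite and
$$s(x-y)>\varepsilon\ \Rightarrow\ \langle f(x),f(y)\rangle\le0,\qquad
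s(x-y)<-\varepsilon\ \Rightarrow\ \langle f(x),f(y)\rangle>0 .$$
This property is preserved by $f\mapsto T\cdot f$ for all $T\in G$.

\begin{lemma}\label{defect}
If $f$ is $\varepsilon$-causal on a bounded convex open set $U$ and $\varepsilon\le\frac12$, then $\Delta_U(f)^2\le C_U\,\varepsilon^{1/3}$.
\end{lemma}

\bp Let $k_\pm$ be the kernels $k_I(x-y)$ for $I=\pm(\varepsilon,2\varepsilon)$, and write $F=\langle f(x),f(y)\rangle$. Then
$$\iint k_+F^2\le\iint(k_++k_-)|F|=\iint(k_--k_+)F .$$
Both $F$ and $F^2$ are finite sums of products of a bounded function of $x$ and a bounded function of $y$. By Lemma \ref{smooth}(b), the right side is $O(\varepsilon^{1/3})$ and the left side is $\Delta_U(f)^2+O(\varepsilon^{1/3})$.
\ep

The point is that this bound holds for all the maps $T\cdot f$ at once. We may therefore choose $T$ so as to spread the range as much as possible. The normalization we use goes back to Kempf and Ness \cite{KN}; for sign patterns, compare Forster \cite{For}.

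\begin{proposition}\label{qual}
Let $f_n$ be $\varepsilon_n$-causal on $\Omega$, with $\varepsilon_n\to0$. Then there are $T_n\in G$ such that $T_n\cdot f_n\to\check x$ uniformly on $\Omega$.
\end{proposition}

\bp It suffices to prove this for a subsequence. There are three steps.

\emph{Step 1.} Let $\eta_0$ be as in Proposition \ref{local}. We claim that there is an integer $\nu\ge3$ such that every $(1/\nu)$-causal map $g$ on $\nu\Omega$ satisfies $\|\rho(Tg,\check x)\|_{L^2(\Omega)}\le\eta_0$ for some $T\in G$.

Otherwise let $g_\nu$ be a counterexample for each $\nu$. If $x$ and $y=x+(\frac12,0,\dots,0)$ lie in $\Omega$, then
$$0<\langle g_\nu(x),g_\nu(y)\rangle\le|Tg_\nu(x)|\,|Tg_\nu(y)|\qquad\text{for all }T\in G.$$
As $g_\nu$ has finite range, $T\mapsto\int_\Omega\log|Tg_\nu|$ is bounded below. Replacing $g_\nu$ by $T\cdot g_\nu$ for an almost minimizing $T$, we may assume that
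\begin{equation}\label{balanced}
\int_\Omega\log|Sg_\nu|\ge-1/\nu\qquad\text{for all }S\in G.
\end{equation}
Lemmas \ref{defect} and \ref{limit} give a subsequence and a coherent field $W$ on $M$. It is not standard, by the choice of $g_\nu$. By Theorem \ref{fields}, $W\perp e$ for some isotropic $e\ne0$.

Suppose that $W=\R e$ on a subset of $\Omega$ of measure $\mu>0$. Choose an isotropic $e'$ with $\langle e,e'\rangle=1$. For $0<t<1$, let $S_t\in G$ multiply $e$ by $t$, multiply $e'$ by $1/t$, and fix $\{e,e'\}^\perp$. The restrictions of $S_t$ to $e^\perp$ are uniformly bounded, so
$$\limsup_\nu\int_\Omega\log|S_tg_\nu|\le C+\mu\log t .$$
For small $t$ this contradicts (\ref{balanced}).

Hence $h(x)=W(x)+\R e$ is a photon for almost every $x\in\Omega$. For almost every coherent pair, $h(x)+h(y)$ is totally isotropic, so $h(x)=h(y)$. By Lemma \ref{erg}(a), $h$ is constant on $\Omega$. There is an element of $G$ that multiplies this photon by $\frac12$, and it contradicts (\ref{balanced}). This proves the claim.

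\emph{Step 2.} The maps $x\mapsto f_n(x/\nu)$ are $\nu\varepsilon_n$-causal on $\nu\Omega$. Apply Step 1, then Proposition \ref{local} and Lemma \ref{defect}, and finally compose with the dilation of ratio $1/\nu$. After replacing $f_n$ by a suitable $T_n\cdot f_n$, we obtain $\rho(f_n,\check x)\to0$ in $L^2(\nu^{-1}\Omega)$. By Lemmas \ref{defect}, \ref{limit} and \ref{spread}, a subsequence satisfies $\rho(f_n,\check x)\to0$ almost everywhere on $\Omega$.

\emph{Step 3.} We now have $f_n(x)=\pm\check x+o(1)$ almost everywhere. For almost every pair $(x,y)\in\Omega^2$, causality forces the signs at $x$ and $y$ to agree for large $n$. Replacing $T_n$ by $-T_n$ where necessary, we get $f_n\to\check x$ almost everywhere.

Suppose that $x_n\to x\in\overline\Omega$ and $f_n(x_n)\to u$. Then $\langle u,\check y\rangle\langle\check x,\check y\rangle\ge0$ for almost all $y\in\Omega$, hence for all. The second factor changes sign across the light cone of $x$, so the first vanishes there. By (F2), $u=\pm\check x$, and the inequality gives $u=\check x$. So the convergence is uniform.
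\ep

\subsection{A linear estimate from one-sided inequalities}

In the next statement all data depend on an index $n$, and limits are taken as $n\to\infty$. Let $\tau:\Omega\to\Omega$ be measurable with $\sup|\tau(x)-x|\to0$. Let $\iota(x)$ be the vector $\check y$ for $y=\tau(x)$. Let $f$ be a unit map with $\sup|f-\iota|\to0$.

\begin{proposition}\label{linear}
Let $\delta>0$, and let $A_\pm$ be operators on $\Omega$ with bounded, symmetric, nonnegative kernels $a_\pm$. Assume that:
\begin{itemize}
\item[(i)] $\|A_\pm-K\|\to0$ on $L^2(\Omega)$;
\item[(ii)] $\sup|A_\pm g-Kg|\to0$ for every polynomial $g$ of degree at most $2$ in the coordinates of $\check x$;
\item[(iii)] where $a_\pm(x,y)>0$, we have $|\langle\iota(x),\iota(y)\rangle|\le\delta$ and $\mp\langle f(x),f(y)\rangle\ge0$.
\end{itemize}
Let $T$ be given by Lemma \ref{normal} and put $u=\rho(Tf,\iota)$. Then, for large $n$,
$$\|u\|_2\le C\delta\qquad\text{and}\qquad u\le C\delta+C(A_++A_-)u\quad\text{everywhere on }\Omega,$$
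where $C$ depends only on $d$.
\end{proposition}

\bp Replace $f$ by $T\cdot f=\sqrt{1-|v|^2}\,\iota+v$. Then $u=|v|$ and $\sup u\to0$. By (ii) the functions $A_\pm1$ are bounded, so $\check x$ may be replaced by $\iota$ in (ii). Put
$$\Theta(x,y)=\langle v(x),\iota(y)\rangle+\langle\iota(x),v(y)\rangle,\qquad h(x)=\int(a_++a_-)|\Theta|\,dy .$$
Where $a_\pm>0$ we have $\langle f(x),f(y)\rangle=\Theta+O(\delta+u(x)u(y))$. So (iii) gives
$$|\Theta|\le\mp\Theta+C\delta+Cu(x)u(y).$$
Multiply by $a_\pm$, integrate in $y$ and add the two inequalities. By (ii), we have $\int(a_--a_+)\langle v(x),\iota(y)\rangle\,dy=o(1)u(x)$, and therefore
\begin{equation}\label{hb}
h(x)\le C\delta+o(1)u(x)+|(A_--A_+)v(x)| .
\end{equation}
By (i), it follows that $\|h\|_2\le C\delta+o(1)\|u\|_2$. Since $|\Theta|\le u(x)+u(y)$ and $a_+$ is symmetric,
$$\iint a_+\Theta^2\le2\int hu\le C\delta\|u\|_2+o(1)\|u\|_2^2 .$$
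Expand $\Theta^2$, and apply (ii) to the two squares and (i) to the cross term. This shows that the left side is $Q(v)+o(1)\|u\|_2^2$. Lemma \ref{normal} now gives $\|u\|_2\le C\delta$.

By (ii) and Lemma \ref{korn}, $\int a_+\langle v(x),\iota(y)\rangle^2dy\ge c\,u(x)^2$. As $|\langle v(x),\iota(y)\rangle|\le u(x)$, we deduce that $h\ge c\,u-A_+u$. Together with (\ref{hb}), this gives the pointwise inequality.
\ep

\subsection{Proof of Theorem \ref{nets}}

It is enough to treat finite sets $X$. Indeed, we can then apply the result, with $2\varepsilon$ in place of $\varepsilon$, to all finite subsets of $X$ that contain a fixed finite $2\varepsilon$-dense subset. By (F3) the admissible transformations form compact sets. These have the finite intersection property, so one transformation serves for all of $X$.

It also suffices to prove the bound for the late terms of an arbitrary sequence of examples with $\varepsilon\to0$. Let $\tau(x)$ be a point of $X$ nearest to $x$, chosen measurably, and let $f(x)$ be $\check y$ for $y=\phi(\tau(x))$. Since $s$ is $\sqrt2$-Lipschitz, $f$ is $4\varepsilon$-causal. By Proposition \ref{qual}, after applying an element of $G$ we have $\sup|f-\iota|\to0$.

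Take $A_\pm=K_I$ with $I=\pm(4\varepsilon,5\varepsilon)$. By Lemma \ref{smooth}, the hypotheses of Proposition \ref{linear} hold with $\delta=C\varepsilon$. Iterating the pointwise inequality $2d$ times and using Lemma \ref{smooth}(b), we find
$$\sup u\le C\varepsilon+C\|u\|_2\le C\varepsilon .$$
For $x\in X$ we have $u(x)=\rho(T\phi(x),x)$, where $T$ is the composite of the two normalizations. Near $\overline\Omega$ the distance $\rho$ is comparable to the Euclidean distance, and the theorem follows.
\ep

\section{Random events}\label{rand}

\subsection{Almost coherent pairs in a random set}

Let $X=\{x_1,\dots,x_N\}$ be as in Theorem \ref{random}. We use two published results, in addition to Bernstein's inequality.

First, by \cite[Theorem 1.1]{GS}, with probability tending to $1$ there is a measurable map $\tau:\Omega\to X$ whose fibres have measure $1/N$ and which moves points by $O((\log N/N)^{1/d})$. We only need $|\tau(x)-x|\le N^{-1/(2d)}$.

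Second, let $\xi_j$ be at most $N$ independent copies of a bounded random vector $\xi$ in a separable Hilbert space, and let $\Xi$ be the operator with columns $\xi_j$. Rudelson's inequality, in the form \cite[Theorem 5.48]{Ver}, states that
\begin{equation}\label{rud}
(\E\|\Xi\|^2)^{1/2}\le\bigl(N\|\E\,\xi\otimes\xi\|\bigr)^{1/2}+C\bigl(\log N\cdot\E\max_j|\xi_j|^2\bigr)^{1/2}.
\end{equation}
It is stated there in finite dimension, but the bound does not depend on the dimension and passes to the limit.

Let $t=N^{-\beta}$ with $0<\beta\le1/(4d)$, and let $\delta\le t$ satisfy $\delta N/\log N\to\infty$. Let $A_+$, $A_-$ and $B$ be the operators on $\Omega$ with kernels $k_I(\tau(x)-\tau(y))$, for $I=(0,\delta)$, $(-\delta,0)$ and $(0,t)$ respectively. They act on functions of $\tau$ as the matrices $(k_I(x_i-x_j)/N)$, and have the same $L^2$ norms as these matrices. The same holds for their linear combinations.

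\begin{lemma}\label{conc}
We have
$$\E\|A_\pm-B\|\le C\Bigl(t^{1/3}+\sqrt{\frac{\log N}{\delta N}}\Bigr),$$
and the convergences (i) and (ii) of Proposition \ref{linear} hold in probability.
\end{lemma}

\bp The first estimate is obtained by decoupling followed by matrix concentration, a method used for random geometric graphs in \cite{FZ}.

Put $h(x,y)=k_{\pm(0,\delta)}(x-y)-k_{(0,t)}(x-y)$. Then $h(x,x)=0$, $|h|\le2/\delta$ and $\int|h(x,y)|\,dy\le C$. By Lemma \ref{smooth}(b), the operator with kernel $h$ has norm at most $Ct^{1/3}$. The matrix $H=(h(x_i,x_j))$ has zero diagonal, so it is four times the average of its blocks $H_{S,S^c}$ over all $S\subset\{1,\dots,N\}$. It suffices to bound one block.

Let $\Xi$ have the columns $h(x_i,\cdot)\in L^2(\Omega)$, for $i\in S$. By (\ref{rud}),
$$(\E\|\Xi\|^2)^{1/2}\le C\sqrt N\,t^{1/3}+C\sqrt{\log N/\delta}.$$
Conditionally on $(x_i)_{i\in S}$, the columns $\xi_j$ of $H_{S,S^c}$ are independent, with second moment $\Xi^*\Xi$. By Bernstein's inequality and $\delta N\ge\log N$,
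$$\E\max_j|\xi_j|^2\le\frac2\delta\,\E\max_j\sum_{i\in S}|h(x_i,x_j)|\le\frac{CN}\delta .$$
A second application of (\ref{rud}) gives $\E\|H_{S,S^c}\|\le CNt^{1/3}+C\sqrt{N\log N/\delta}$. Dividing by $N$ gives the first estimate.

The kernels of $B$ and $K_{(0,t)}$ differ by at most $1/t$, and only where $s(x-y)$ is within $3N^{-1/(2d)}$ of $0$ or of $t$. By Schur's test, $\|B-K_{(0,t)}\|\le CN^{-1/(2d)}/t\to0$. With Lemma \ref{smooth}(b), this proves (i).

Let $g$ be continuous on $\overline\Omega$ and let $I=\pm(0,\delta)$. Conditionally on $x_i$, Bernstein's inequality shows that $N^{-1}\sum_jk_I(x_i-x_j)g(x_j)$ differs from $K_Ig(x_i)$ by more than a fixed $\theta\in(0,1)$ with probability at most $2e^{-c\theta^2\delta N}$, for large $N$. A union bound over $i$, Lemma \ref{smooth}(c) and the uniform convergence of $\tau$ to the identity give (ii).
\ep

\subsection{Proof of Theorem \ref{random}}

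We may assume $\gamma<1$. Take $\beta=\min(\gamma/3,1/(4d))$, and consider the two values
$$\delta_1=N^{-1+\gamma/3},\qquad\delta_2=(\log N)^{3/2}/N .$$
By Lemma \ref{conc} and Markov's inequality, there are events of probability tending to $1$ on which $\tau$ exists, (i) and (ii) hold at a deterministic rate for both values, and $\|A_\pm-B\|\le N^{-\beta/4}$ for $\delta=\delta_1$. It suffices to prove the first assertion for the late terms of an arbitrary sequence of samples from these events, with arbitrary maps $\phi$ that respect causality.

Let $f(x)$ be $\check y$ for $y=\phi(\tau(x))$. It is $3N^{-1/(2d)}$-causal, so by Proposition \ref{qual} we may assume that $\sup|f-\iota|\to0$. Since $\phi$ respects causality exactly, condition (iii) holds with $C\delta_1$, respectively $C\delta_2$. The transformation $T$ in Proposition \ref{linear} does not depend on $\delta$. The choice $\delta_2$ gives $\|u\|_2\le C\delta_2$, which implies the mean square bound.

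Now take $\delta=\delta_1$ and $A=A_++A_-$, which is uniformly bounded on $L^\infty$. Fix an integer $m\ge2/\beta$. Iterating the pointwise inequality gives $u\le C\delta_1+CA^mu$. With $D=A-2B$,
$$A^m=D^m+2\sum_{j=0}^{m-1}A^jB\,D^{m-1-j}.$$
The function $D^mu$ is constant on the fibres of $\tau$, which have measure $1/N$. Hence
$$\sup|D^mu|\le\sqrt N\,\|D\|^m\|u\|_2\le C\|u\|_2 .$$
The kernel of $B$ is at most $1/t$, so each of the other terms contributes at most $C\|u\|_2/t$. Therefore $\sup u\le C\delta_1/t\le CN^{-1+2\gamma/3}$. This proves the first assertion.

For the second, put $\theta=N^{-1-\gamma/2}$. The probability that $|s(x_1-x_j)|\le2\theta$ for some $j\ge2$ is $O(N\theta)$, which tends to $0$. Outside this event, the map $\phi$ that translates $x_1$ by $\theta$ in time and fixes the other points respects causality. With probability tending to $1$, the other points include a small perturbation of a fixed projective frame. By (F3), a transformation that moves them by at most $N^{-1-\gamma}$ moves $\phi(x_1)$ by $O(N^{-1-\gamma})=o(\theta)$. So it leaves an error of at least $\theta/2$ at $x_1$.
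\ep

\subsection{Conclusion}

It remains to prove Corollary \ref{global}.

In case (a), the set $X\cap\nu\Omega$ is $C\varepsilon$-dense in $\nu\Omega$. After rescaling, Theorem \ref{nets} gives for all large $\nu$ a transformation $T_\nu$ with $|T_\nu\phi(x)-x|\le C\varepsilon$ on $X\cap\nu\Omega$. Choose a projective frame in $X$ on a scale much larger than $\varepsilon$. By (F3) the $T_\nu$ stay in a compact set, and a limit point $T$ satisfies $|T\phi(x)-x|\le C\varepsilon$ on all of $X$.

In case (b), apply Theorem \ref{random} with $\gamma=\frac12$ in the cubes $\nu\Omega$, conditionally on the number of points. Let $\nu$ tend to infinity so fast that the probabilities of failure are summable. Almost surely, for every $\phi$ that respects causality and all large $\nu$ in this sequence, there is $T_\nu$ with
$$|T_\nu\phi(x)-x|\le C\nu^{1-d/2}\qquad\text{on }X\cap\nu\Omega .$$
The right side tends to $0$, since $d\ge3$. By (F3), $T_\nu$ converges to a conformal transformation $T$, and $T\phi(x)=x$ on $X$.

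In both cases it remains to see that $S=T^{-1}$ is a Poincar\'e similarity. Let $e_\infty=(0,\dots,0,1,-1)$, so that $\langle\hat x,e_\infty\rangle=1$ for all $x$. The elements of $G$ that fix $\R e_\infty$ induce the Poincar\'e similarities. Put $\lambda(y)=\langle\hat y,S^{-1}e_\infty\rangle$. Whenever $Sy$ and $Sy'$ lie in $M$,
$$q(y-y')=\lambda(y)\lambda(y')\,q(Sy-Sy').$$

Suppose that $S$ does not fix $\R e_\infty$. Then $\lambda$ is a nonconstant affine function or a nonzero multiple of $q(y-a)$ for some $a\in M$. So it is positive on a translate of one open cone and negative on a translate of another. The set $X$ meets every translate of every open cone, almost surely so in case (b). We can therefore choose $x_1,x_2\in X$ deep inside these two regions, with $|s(x_1-x_2)|$ as large as we like.

Put $y_i=T\phi(x_i)$. Then $\lambda(y_1)\lambda(y_2)<0$, and $q(y_1-y_2)$ is nonzero with the sign of $q(x_1-x_2)$. Hence $q(\phi(x_1)-\phi(x_2))$ has the opposite sign, contrary to the hypothesis on $\phi$. So $T$ is a Poincar\'e similarity.
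\ep

\begin{thebibliography}{99}

\bibitem{Al} A. D. Alexandrov, A contribution to chronogeometry, Canad. J. Math. 19 (1967), 1119--1128.

\bibitem{BLMS} L. Bombelli, J. Lee, D. Meyer and R. D. Sorkin, Space-time as a causal set, Phys. Rev. Lett. 59 (1987), 521--524.

\bibitem{Bra} M. Braun, Spacetime reconstruction by order and number, arXiv:2507.01907.

\bibitem{DDHM} V. Dani, J. D\'\i az, T. P. Hayes and C. Moore, Reconstruction of random geometric graphs: breaking the $\Omega(r)$ distortion barrier, arXiv:2107.14323.

\bibitem{FZ} M. Fernandez V and Y. Zhu, Spectral concentration and recovery in sparse high-dimensional random geometric graphs, arXiv:2607.14304.

\bibitem{For} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, J. Comput. System Sci. 65 (2002), 612--625.

\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

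\bibitem{GS} N. Garc\'\i a Trillos and D. Slep\v cev, On the rate of convergence of empirical measures in $\infty$-transportation distance, Canad. J. Math. 67 (2015), 1358--1383.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{Gur} L. G. Gurov, Stability of Lorentz transformations in $n$-dimensional space, Siberian Math. J. 21 (1980), 183--190.

\bibitem{Haa} J. Haantjes, Conformal representations of an $n$-dimensional euclidean space with a non-definite fundamental form on itself, Proc. Kon. Akad. Wetensch. Amsterdam 40 (1937), 700--705.

\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Mad} N. Madsen, On the uniqueness of embeddings of causal sets, arXiv:2607.05840.

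\bibitem{MS} M. Mori and P. \v Semrl, Optimal version of the fundamental theorem of chronogeometry, arXiv:2406.18874.

\bibitem{Res} Yu. G. Reshetnyak, Stability Theorems in Geometry and Analysis, Kluwer, 1994.

\bibitem{SPS} C. de Seguins Pazzis and P. \v Semrl, Continuous space-time transformations, arXiv preprint, February 2015.

\bibitem{Ver} R. Vershynin, Introduction to the non-asymptotic analysis of random matrices, in: Compressed Sensing, Cambridge Univ. Press, 2012, 210--268; arXiv:1011.3027.

\bibitem{Zee} E. C. Zeeman, Causality implies the Lorentz group, J. Math. Phys. 5 (1964), 490--493.

\end{thebibliography}

\end{document}
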